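\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gx}{\mathfrak{X}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fil}{Fil}

\title{Flat structures for functions on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
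\maketitle
\begin{abstract}
De Gregorio defined a logarithmic $F$-manifold on the miniversal base of a function on an isolated complete intersection singularity or a space curve. We prove that for complete intersections it always has a compatible flat logarithmic connection, inherited by every logarithmic stratum. The connection can be chosen invariant under the Euler field in dimensions one and two, and there are counterexamples in every higher dimension. For space curves a flat connection need not exist. In both classes, a logarithmic Frobenius structure exists exactly for functions on smooth germs, functions on a node, and suspensions of the latter.
\end{abstract}

\section{Introduction}

The base of the miniversal unfolding of an isolated critical point on a smooth germ is a Frobenius manifold (\cite{KSai83}, \cite{MSai89}). Mirror symmetry suggests letting the source of the function degenerate as well, and asking how much of this structure survives. There are three ingredients to look for: a multiplication, a flat connection and a metric.

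The first was supplied by de Gregorio \cite{dG06}. Let $f\colon(X,0)\ra(\cc,0)$ have an isolated singularity on an isolated complete intersection singularity (ICIS) or on a reduced space curve. Let $B$ be the base of its miniversal deformation and $\Delta\subset B$ the locus over which the deformed variety is singular. He showed that the free sheaf $\Theta(-\log\Delta)$ has the multiplication $\star$ of an $F$-manifold, with unit $e$ and Euler field $E$, and that it passes to the logarithmic strata. When $X$ is a node he also found a flat metric. This article deals with the two remaining ingredients.

A \emph{flat structure} is a torsion-free connection $\nabla\colon\Theta(-\log\Delta)\times\Theta(-\log\Delta)\ra\Theta(-\log\Delta)$ such that $\nabla e=0$ and $u\mapsto\nabla_u+\tau\,u\star$ is flat for all $\tau\in\cc$. It is \emph{homogeneous} if $\Lie_E\nabla=0$, or equivalently $\nabla\nabla E=0$. These are the logarithmic versions of Manin's flat $F$-manifolds \cite{Man05} and of Sabbah's Saito structures without metric \cite{Sab07}. A \emph{Frobenius structure} is a symmetric pairing on $\Theta(-\log\Delta)$, non-degenerate at every point, with $\langle u\star v,w\rangle=\langle u,v\star w\rangle$, whose Levi-Civita connection is a flat structure. Our main result is the following.

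\begin{thm}\label{thm:main}
Let $f$ have an isolated singularity on an ICIS $(X,0)$ of dimension $n\geq1$.
\begin{enumerate}
\item[(i)] The $F$-manifold $\Theta(-\log\Delta)$ has a flat structure which induces a flat structure on every logarithmic stratum.
\item[(ii)] This structure can be chosen homogeneous if $n\leq2$, or if the monodromy of $f$ is semisimple (for instance if $(X,f)$ is weighted homogeneous).
\item[(iii)] For every $n\geq3$, there is no homogeneous flat structure for
\[
f=x^2+\sum_{j=1}^n(j-1)y_j^3\quad\text{on}\quad X=\{x^{10}+y_1^3+\dots+y_n^3=0\}.
\]
\end{enumerate}
\end{thm}

Part (i) can neither be extended to all space curves nor be strengthened to include a metric.

\begin{thm}\label{thm:curves}
Let $X$ be an irreducible space curve which is not a complete intersection, and let $f\in\mx_X^2$. Then there is no flat structure, even on $B\setminus\Delta$.
\end{thm}

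\begin{thm}\label{thm:frob}
Let $X$ be an ICIS or a space curve. A Frobenius structure exists if and only if $X$ is smooth, or $X$ is a node, or $X$ is an ordinary double point of dimension $n\geq2$ and $f\notin\mx_X^2$.
\end{thm}

The closest earlier result is \cite{dG07}, which constructs Frobenius manifolds for weighted homogeneous functions on weighted homogeneous plane curves, the curve being kept fixed. Logarithmic Frobenius manifolds along normal crossing divisors are studied in \cite{Rei09} and \cite{dGMS09}. Our construction follows the pattern of the theory of primitive forms (\cite{KSai83}, \cite{MSai89}, \cite{Sab07}; for versions without metric see \cite{KMS20}, \cite{AS20}). When there is no discriminant, David and Hertling \cite{DH19} observed that the Birkhoff problem occurring in that theory becomes solvable once the Euler field is disregarded. Here the solution must in addition be single-valued around $\Delta$ and logarithmic along it. We achieve this by solving a Birkhoff problem in the target of $f$, before any Laplace transform, where the connection has no pole along $\Delta$.

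We begin by attaching a Gauss--Manin module to the deformation. We then put the Brieskorn lattice in normal form and deduce parts (i) and (ii) of Theorem~\ref{thm:main}. The last three sections prove part (iii), Theorem~\ref{thm:curves} and Theorem~\ref{thm:frob}. First we describe a case in which the construction is explicit.

\subsubsection*{The projection of the curve $y^2=x^\mu$}

Take $f=x$. The miniversal family is $y^2=\prod_{i=1}^\mu(x-u_i)$ over the space of monic polynomials. The fields $\partial_i=\partial/\partial u_i$ are the idempotents, and the $E_k=\sum u_i^k\partial_i$ generate $\Theta(-\log\Delta)$. On the fibre $x=s$ the form $dx/y$ has period $\zeta=\prod(s-u_i)^{-1/2}$. This function satisfies
\[
\partial_u\partial_v\zeta=-\partial_s\partial_{u\star v}\zeta+\partial_{\nabla_uv}\zeta,\qquad\text{where}\quad\nabla e=0,\quad\nabla_{\partial_i}\partial_j=\frac{\partial_i-\partial_j}{2(u_i-u_j)}\quad(i\neq j).
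\]
We recognise the flat connection of the $\epsilon$-system \cite{LP11}. It is logarithmic, because
\[
\nabla_{E_k}E_l=lE_{k+l-1}-\frac12\sum_{i<j}\frac{(u_i^k-u_j^k)(u_i^l-u_j^l)}{u_i-u_j}(\partial_i-\partial_j)
\]
is a symmetric polynomial vector field. The feature that generalises is that differentiating $\zeta$ improves its decay at $s=\infty$. By Theorem~\ref{thm:frob} there is no Frobenius structure for $\mu\geq3$.

\section{Versal deformations and the Gauss--Manin module}

We discard the case of a submersion on a smooth germ, where $B$ is a point. Modules are stalks at the origin, and representatives are shrunk when necessary. We write $\Theta=\Theta(-\log\Delta)$, and $h$ for a reduced equation of $\Delta$.

Let $\pi_0\colon\gx_0\ra B_0$ be the miniversal deformation of $X$, with discriminant $\Delta_0$, and let $f_1,\dots,f_l$ be a basis of $\oo_X/\Theta_X(f)$. The miniversal deformation of $f\colon X\ra S=(\cc,0)$ is
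\[
\varphi=(F,\pi)\colon\gx=\gx_0\times\cc^l\ra S\times B,\qquad B=B_0\times\cc^l,\qquad F=f+\textstyle\sum a_if_i .
\]
Let $C\subset\gx$ be the critical space, defined by the ideal $\Theta_{\gx/B}(F)$. The elements $u$ of $\Theta$ are exactly the fields having a lift $\tilde u$ to $\gx$ (\cite{Loo84}, \cite{vS95}). We use the following results of \cite{dG06}.
\begin{enumerate}
\item[(G1)] The map $u\mapsto\tilde u(F)$ is an isomorphism $\Theta\ra\oo_C$ of free $\oo_B$-modules. It defines $\star$, and sends $e,E$ to $1,F$. Generically the critical values $u_i$ are coordinates on $B$, and the $\partial_i=\partial/\partial u_i$ are the idempotents.
\item[(G2)] The Kodaira--Spencer map identifies $\Theta\subset\Theta_B$ with the inclusion of $\oo_\gx$-modules $\oo_C\subset T^1_{\gx/S\times B}$. Hence $\star$ extends to $\Theta\times\Theta_B\ra\Theta_B$.
\item[(G3)] A vector field on $X$ killing $f$ extends to an element of $\Theta_{\gx/B}$. If $X$ is an ICIS, then $\Theta_{\gx/B}$ is generated by the determinantal vector fields. In other words, contraction with a generator of $\omega_{\gx/B}$ identifies it with the image of $\Omega^{n-1}_{\gx/B}$.
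\end{enumerate}
The next lemma is needed only for the negative results.

\begin{lem}\label{le:geom}
(i) If $X$ is irreducible, so is the germ $\pi_0^{-1}(\Delta')$ for each component $\Delta'$ of $\Delta_0$.

(ii) Let $X\subset\cc^d$ be singular and minimally embedded, and let $f\in\mx^2$. Then $\gx\simeq\gx_0\times\cc^d\times\cc^{l-d}$ over $\gx_0$, in such a way that the projection to $\cc^d$ is $p=(\partial F/\partial x_1,\dots,\partial F/\partial x_d)$.
\end{lem}
\begin{proof}
(i) By flatness each component has dimension $\dim\Delta'+n$, so it contains $X$. At a smooth point of $X$ the space is the product of $\Delta'$ and a manifold, so there is only one component.

(ii) Vector fields on $X$ vanish at $0$, so $\Theta_X(f)\subset\mx^2$. We may thus take $f_i=x_i$ for $i\leq d$, and replace the coordinates $a_1,\dots,a_d$ by $p$.
\end{proof}

From now until the end of Section~\ref{sec:nonhom}, $X$ is an ICIS. Then $\gx$ is smooth and $\varphi$ is a deformation of the ICIS $Y=f^{-1}(0)$. Put $\Omega^p=\Omega^p_{\gx/B}$ and $\omega=\omega_{\gx/B}$. Let $P(s,b)$ be a Weierstrass polynomial in $s$ defining $\varphi(C)$. We recall from \cite{Gre75} and \cite[Ch.~8]{Loo84} that the Brieskorn lattice
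\[
\hh=\omega/dF\wedge d\Omega^{n-2}
\]
is a free $\oo_{S\times B}$-module of finite rank. Off $P=0$, division by $dF$ identifies it with the bundle of the cohomology groups $H^{n-1}$ of the fibres of $\varphi$. The Gauss--Manin connection, written $\partial_s,\partial_u$, acts on $\hh[1/P]$. Its restriction to $S\times\{0\}$ is regular, with quasi-unipotent monodromy. For $n=1$ we have simply $\hh=\omega$.

Define
\[
G=\omega[\tau]/(d+\tau\,dF\wedge)\,\Omega^{n-1}[\tau],
\]
and let $G_k$ be the image of the polynomials of degree at most $k$.

\begin{lem}\label{le:G}
(i) We have $G_0=\hh$. For $k\geq1$, the leading coefficient identifies $G_k/G_{k-1}$ with $\omega/dF\wedge\Omega^{n-1}=\omega\otimes\oo_C$. In particular $G$ has no $\oo_B$-torsion.

(ii) For $u\in\Theta$, the operator $D_u=\Lie_{\tilde u}+\tau\,\tilde u(F)$ on $G$ is independent of the lift. These operators form a flat connection commuting with $\tau$.

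(iii) The map $\per\colon G\ra\hh[1/P]$, $\eta\tau^k\mapsto(-\partial_s)^k[\eta]$, is well defined, and $\per\circ D_u=\partial_u\circ\per$.
\end{lem}
\begin{proof}
(i) As $C$ has codimension $n$ in $\gx$, the division lemma of \cite{KSai76} gives
\begin{equation}\label{eq:div}
\ker(dF\wedge\colon\Omega^{n-1}\ra\omega)=dF\wedge\Omega^{n-2}.
\end{equation}
Suppose that $(d+\tau dF\wedge)\eta$ has degree at most $k$ and that $\eta$ has degree $j\geq k$. By (\ref{eq:div}) the leading coefficient of $\eta$ is of the form $dF\wedge\gamma$. If $j\geq1$, subtracting $(d+\tau dF\wedge)\gamma\tau^{j-1}$ lowers the degree of $\eta$ without changing its image. So for $k\geq1$ the leading coefficients of the relations of degree $k$ form $dF\wedge\Omega^{n-1}$, while the relations of degree $0$ form $dF\wedge d\Omega^{n-2}$. Finally $dF\wedge\Omega^{n-1}=\Theta_{\gx/B}(F)\,\omega$ by (G3).

(ii) The operators $D_u$ and $d+\tau dF\wedge$ are the conjugates of $\Lie_{\tilde u}$ and $d$ by $e^{\tau F}$. Hence they commute, and $[D_u,D_v]=D_{[u,v]}$. A vertical field $\xi$ sends $\eta\in\omega$ to $(d+\tau dF\wedge)\iota_\xi\eta$, which vanishes in $G$ by (G3).

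(iii) The first claim is the Gelfand--Leray formula $\partial_s[dF\wedge\gamma]=[d\gamma]$. Over a small open set off $P=0$, choose a vertical field $\xi$ with $\xi(F)=1$. Then $\xi$ and $\tilde u-\tilde u(F)\xi$ lift $\partial_s$ and $u$ along $\varphi$, whence
\begin{equation}\label{eq:GM}
\partial_u[\eta]=[\Lie_{\tilde u}\eta]-\partial_s[\tilde u(F)\eta].
\end{equation}
This is the second claim.
\end{proof}

\section{Normal forms for the Brieskorn lattice}

Let $H=\hh/\mx_B\hh$, a free $\cc\{s\}$-module of rank $m$, say. Evaluation of forms at the origin gives a non-zero linear map $\ev\colon H/sH\ra\omega/\mx\omega\simeq\cc$.

\begin{defn}
A basis $\eta_1,\dots,\eta_m$ of $H$ is \emph{adapted} if the matrix of $\partial_s$ is a polynomial $A+Rs^{-1}+\cdots$ in $s^{-1}$, where $A=\operatorname{diag}(c_1,\dots,c_m)$, and there is an index $i_0$ with $c_{i_0}=0$ and $\ev(\eta_{i_0})\neq0$. It is \emph{homogeneous} if moreover $A=0$ and $R$ is diagonal.
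\end{defn}

Allowing $A\neq0$ introduces an irregular singularity at $s=\infty$. This removes all resonances.

\begin{lem}\label{le:adapted}
An adapted basis exists.
\end{lem}
\begin{proof}
By regularity $H[1/s]$ has a complete flag of subconnections. Let $H_1\subset\dots\subset H_m$ be its intersection with $H$, and let $i_0$ be the least index with $\ev(H_{i_0})\neq0$. Choose distinct numbers $c_i$ with $c_{i_0}=0$. We construct generators $\eta_i\in H_i$ of $H_i/H_{i-1}$ such that
\[
\partial_s\eta_i=(c_i+\alpha_i/s)\eta_i+\sum_{j<i}g_{ij}\eta_j,\qquad\alpha_i\in\cc,\quad g_{ij}\in s^{-1}\cc[s^{-1}].
\]
The condition $\ev(\eta_{i_0})\neq0$ is then automatic.

Suppose $\eta_1,\dots,\eta_{i-1}$ are constructed. Multiplying any generator by a unit, we obtain this equation with meromorphic $g_{ij}$. Adding $\psi\eta_j$ to $\eta_i$ leaves the $g_{ik}$ with $k>j$ unchanged. It adds $\psi'+(c+\alpha/s)\psi$ to $g_{ij}$, where $c=c_j-c_i\neq0$ and $\alpha=\alpha_j-\alpha_i$. For $\psi=\sum\psi_ks^k$, removing the holomorphic part of $g_{ij}$ means prescribing $(k+\alpha)\psi_k+c\psi_{k-1}$ for all $k\geq1$. Take $k_0>|\alpha|$ and $\psi_{k_0}=0$. Solving upwards for $k>k_0$ gives a convergent series, and we can solve downwards for $k\leq k_0$ because $c\neq0$. Do this for $j=i-1,\dots,1$ in turn.
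\end{proof}

Let $V^\alpha\subset H[1/s]$, for $\alpha\in\mathbb Q$, be the generalised eigenspace of $s\partial_s$, and let $N=s\partial_s-\alpha$ on it. Every non-zero section has a leading term in some $V^\alpha$, and we call $\alpha$ its order. Let $\gr^\alpha H\subset V^\alpha$ be spanned by the leading terms of the elements of $H$ of order $\alpha$. Put
\[
V=\bigoplus_{-1<\alpha\leq0}V^\alpha,\qquad V_H=\bigoplus_{-1<\alpha\leq0}\gr^\alpha H.
\]
Thus $V$ is the cohomology $H^{n-1}$ of the Milnor fibre of $f$.

\begin{lem}\label{le:hom}
If $N^2=0$, $V_H\cap\im N=0$ and $V_H+\ker N=V$, then a homogeneous basis exists. This applies in particular when the monodromy is semisimple.
\end{lem}
\begin{proof}
Choose a graded complement $U$ of $V_H$ in $V$ with $\im N\subset U\subset\ker N$. Choose elements $v_j\in\gr^{\alpha_j}H$ which form a $\cc[s]$-basis of $\bigoplus_\alpha\gr^\alpha H$. As $V=V_H\oplus U$, those with $\alpha_j>0$ can be taken in $U[s]$, and they then span $U[s,s^{-1}]$ over $\cc[s,s^{-1}]$.

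Put $L=\bigoplus s^{-1}\cc[s^{-1}]v_j$. Comparison of leading terms gives $H[1/s]=H\oplus L$. If $\alpha_j>0$ then $Nv_j=0$, and otherwise $Nv_j\in U[s^{-1}]\subset L$. Hence $L$ is stable under $s\partial_s$, and $s\partial_sv_j\equiv\alpha_jv_j$ modulo $L$.

Let $\eta_j$ be the element of $H$ congruent to $v_j$ modulo $L$. The $\eta_j$ span $H\cap sL$, a complement of $sH$ in $H$, so they form a basis of $H$. The subspace $\bigoplus s^{-1}\cc[s^{-1}]\eta_j$ of $L$ is a complement of $H$, so it equals $L$. Since $s\partial_s\eta_j\equiv\alpha_j\eta_j$ modulo $L$, this basis is homogeneous.
\end{proof}

\begin{prop}\label{prop:surf}
The hypotheses of Lemma~\ref{le:hom} hold if $n\leq2$.
\end{prop}
\begin{proof}
For $n=1$ the monodromy is a permutation. For $n=2$ we use compactification, as Scherk and Steenbrink \cite{SS85} do on smooth germs.

By finite determinacy and Bertini's theorem, $Y$ is the only singularity of an irreducible projective complete intersection curve $\bar Y$, whose equations have arbitrarily large degree. The versal deformation of $Y$ is given by polynomials of smaller degree. So $f$ extends to a family of projective curves $\bar X\ra S$ which is smooth away from $0\in X$. The space $H/sH=\omega_Y/d\oo_Y$ is a quotient of $\omega_Y/\mx^k\omega_Y$ for some $k$ depending only on $Y$. For large degree it is therefore spanned by global sections of $\omega_{\bar Y}$. By Nakayama's lemma, every element of $H$ is the restriction of a section of $\omega_{\bar X/S}$.

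Let $\bar V$ be the limit of $H^1$ of the projective fibres. We use the following facts from \cite{Sch73} and \cite{Ste77}. The space $\bar V$ has a mixed Hodge structure with types $(0,0),(1,0),(0,1),(1,1)$, and $N$ has type $(-1,-1)$. The space $\Fil^1\bar V$ is spanned by the leading terms of the sections of the Hodge bundle of order in $(-1,0]$, and these sections are square integrable. The subspace $H^1(\bar Y)\subset\bar V$ is a mixed Hodge substructure.

As $\bar Y$ is irreducible, $V=\bar V/H^1(\bar Y)$. In this quotient $\im N\subset W_0\subset W_1\subset\ker N$, $\Fil^1\cap W_0=0$ and $\Fil^1+W_1=V$. So it suffices to show that $V_H=\Fil^1V$.

A square integrable section of the Hodge bundle defines a holomorphic $2$-form on $X\setminus\{0\}$, hence an element of $H$. This gives $\Fil^1V\subset V_H$. Conversely, take an element of $H$ of order $\alpha\in(-1,0]$ and a global section restricting to it. If that section also has order $\alpha$ we are done. Otherwise its order is negative and its leading coefficient $v\neq0$ lies in $\Fil^1H^1(\bar Y)$. The periods of the section over cycles in $\bar Y\setminus\{0\}$ are holomorphic in $s$, so $v$ vanishes on these cycles. Thus $v\in W_0\cap\Fil^1=0$, a contradiction.
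\end{proof}

We now spread the normal form over $B$ by Malgrange's method \cite{Mal83}. Let $\mathcal R$ be the set of fractions $Q/P^j$ with $Q\in\oo_B[s]$ and $\deg Q<j\deg P$. It is closed under products and derivatives. Weierstrass division gives $\oo_{S\times B}[1/P]=\oo_{S\times B}\oplus\mathcal R$.

\begin{prop}\label{prop:L}
There are an $\oo_B$-submodule $L$ with $\hh[1/P]=\hh\oplus L$, stable under $\partial_s$ and $\Theta_B$, and a generator $\zeta$ of $\omega$, such that $\partial_s[\zeta]\in L$ and $\partial_u[\zeta]\in L$ for all $u\in\Theta_B$. If $H$ has a homogeneous basis, we can also arrange that $(s\partial_s-\alpha)[\zeta]\in L$ for some $\alpha\in\cc$.
\end{prop}
\begin{proof}
Lift an adapted basis to a basis $\eta'$ of $\hh$, written as a column. Fix a small annulus around $0\in S$ and shrink $B$ so that the zeros of $P$ stay inside its inner circle. Over the annulus, transport $\eta'|_{b=0}$ parallel along $B$. This gives a frame $\eta^\flat=\Psi\eta'$ with $\Psi(s,0)=1$.

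For small $b$ there is a Birkhoff factorisation $\Psi=\Psi_-^{-1}\Psi_+$, holomorphic in $b$, with $\Psi_\pm(s,0)=1$. Here $\Psi_+$ is invertible on the disc, $\Psi_-$ is invertible outside the inner circle, and $\Psi_-(\infty,b)=1$. In the basis $\eta=\Psi_+\eta'=\Psi_-\eta^\flat$ of $\hh$, the connection matrix is
\[
d\Psi_-\,\Psi_-^{-1}+\Psi_-(A+Rs^{-1}+\cdots)\Psi_-^{-1}\,ds.
\]
It is therefore rational in $s$, with poles only on $P=0$. By its behaviour at infinity, it differs from $A\,ds$ by a matrix with coefficients in $\mathcal R$. If $A=0$, its $ds$-component is $Rs^{-1}+O(s^{-2})$. Take $L=\bigoplus\mathcal R\eta_j$, and let $\zeta$ represent $\eta_{i_0}$.
\end{proof}

\section{The flat connection on logarithmic vector fields}

Fix $L$ and $\zeta$ as in Proposition~\ref{prop:L}. We also write $\zeta$ for the class of $\zeta$ in $G_0$.

\begin{prop}\label{prop:flat}
The equation
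\begin{equation}\label{eq:main}
D_uD_v\zeta=\tau D_{u\star v}\zeta+D_{\nabla_uv}\zeta\qquad(u,v\in\Theta)
\end{equation}
defines a flat structure $\nabla$. It is homogeneous if $(s\partial_s-\alpha)[\zeta]\in L$.
\end{prop}
\begin{proof}
Let $K=\per^{-1}(L)$. It is an $\oo_B$-module stable under $\tau$ and the $D_u$, and it contains $\tau\zeta$ and the $D_u\zeta$. Since $\per$ maps $G_0$ isomorphically onto $\hh$, we have $G=G_0\oplus K$. The class of $\tau^kD_u\zeta$ in $G_{k+1}/G_k$ is $\tilde u(F)\zeta$. By (G1) and Lemma~\ref{le:G}, we get an isomorphism
\[
\Theta[\tau]\ra K,\qquad\tau^ku\mapsto\tau^kD_u\zeta .
\]
The element $D_uD_v\zeta-\tau D_{u\star v}\zeta$ of $K\cap G_2$ has class zero in $G_2/G_1$. So it equals $D_w\zeta$ for a unique $w=\nabla_uv\in\Theta$. Thus on $K\simeq\Theta[\tau]$ we have $D_u=\nabla_u+\tau\,u\star$, and this connection is flat. Antisymmetrising (\ref{eq:main}) shows that $\nabla$ is torsion-free.

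Choose the lift $\tilde e$ with $\tilde e(F)=1$. Then $(D_e-\tau)\zeta=[\Lie_{\tilde e}\zeta]$ lies in $G_0\cap K=0$. Hence $D_uD_e\zeta=\tau D_u\zeta$, that is, $\nabla e=0$.

For the last claim choose $\tilde E$ with $\tilde E(F)=F$. The operator $\mathcal E=\Lie_{\tilde E}-\tau\partial_\tau$ acts on $G$ and preserves $G_0$. It satisfies $[\mathcal E,\tau]=-\tau$ and $[\mathcal E,D_u]=D_{[E,u]}$. By (\ref{eq:GM}), $\per(\mathcal E\zeta)=(\partial_E+\partial_ss)[\zeta]$. So $(\mathcal E-\alpha-1)\zeta\in G_0\cap K=0$, and $\mathcal E$ acts on $\Theta[\tau]$ as $\Lie_E-\tau\partial_\tau+\alpha+1$. The constant term in $\tau$ of $[\mathcal E,D_u]=D_{[E,u]}$ now reads $\Lie_E\nabla=0$.
\end{proof}

To pass to the strata we must differentiate in non-logarithmic directions. Note that $\Theta_B\subset\Theta[1/h]$, so for $u\in\Theta_B$ the operators $\nabla_u$ and $D_u$ act on $\Theta[1/h]$ and $G[1/h]$.

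\begin{lem}\label{le:ext}
If $u\in\Theta_B$ and $v\in\Theta$, then $\nabla_uv\in\Theta_B$.
\end{lem}
\begin{proof}
For $a\in\oo_\gx$, let $au\in\Theta_B$ be the product given by (G2), and put $r=D_u[a\zeta]-D_{au}\zeta$. Its class in $(G_1/G_0)[1/h]$ vanishes, so $r\in\hh[1/h]$. On the other hand $\per(r)\in\hh[1/P]$. As $\hh$ is free and $h$ and $P$ are coprime, $r\in G_0$.

It follows that $G_+=G_0+D_{\Theta_B}\zeta$ contains $D_uG_0$. It also contains $G_1$, and hence $\tau G_0$. Taking $a=\tilde v(F)$, we get
\[
D_{\nabla_uv}\zeta=D_uD_v\zeta-\tau D_{au}\zeta=D_u[\Lie_{\tilde v}\zeta]+\tau r\in G_+.
\]
Reducing modulo $G_0[1/h]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) and (ii)]
By Section 3 and Proposition~\ref{prop:flat}, only the claim about strata remains. The tangent sheaf of a stratum $Z$ consists of the restrictions of logarithmic fields. Let $u,v$ be logarithmic, and suppose that $u$ vanishes on $Z$ as a section of $\Theta_B$. Then so does $[u,v]$, because $v$ is tangent to $Z$. So do $u\star v$ and $\nabla_uv$, by (G2) and Lemma~\ref{le:ext}, because both are $\oo_B$-linear in $u$. Hence so does $\nabla_vu=\nabla_uv-[u,v]$. Thus $\star$ and $\nabla$ descend to $Z$, together with all the identities between $\star$, $\nabla$, $e$ and $E$.
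\end{proof}

\section{Functions without a homogeneous flat structure}\label{sec:nonhom}

To exclude all homogeneous flat structures, we first show that each of them comes formally from the Gauss--Manin connection. Write $\Phi_u=u\star$. A \emph{formal pair} consists of a flat logarithmic connection $D$ on $\Theta((z))$ and an $\oo_B$-linear operator $\delta$ commuting with it, which in a basis of $\Theta$ have the form
\[
D=d+z^{-1}\Phi+A_0+A_1z+\cdots,\qquad\delta=z\partial_z-z^{-1}\Phi_E+R_0+R_1z+\cdots.
\]

\begin{prop}\label{prop:rigid}
Let $X$ be a singular hypersurface of dimension $n\geq2$ and let $f\in\mx^2$. Any two formal pairs are conjugate by an automorphism of $\Theta[[z]]$, after adding a constant multiple of $dh/h$ to one of the connections and a constant to the corresponding $\delta$.
\end{prop}
\begin{proof}
\emph{The critical space.} Let $\tilde g$ be the equation of $\gx_0$, so that $d_x\tilde g\colon\gx_0\ra\cc^{n+1}$ is a submersion. The space $C$ is the locus where $p$ and $d_x\tilde g$ are linearly dependent. By Lemma~\ref{le:geom}(ii), it is the product of a smooth germ and the cone over $\pp^1\times\pp^n$. In particular $C$ is normal and $H^1(C_{\rm reg},\cc)=0$. The irreducible divisor $\Sigma=\{d_x\tilde g=0\}$ has non-zero class $(1,0)$ in $H^2(C_{\rm reg},\cc)=\cc^2/\cc(1,1)$. The rest of $C\cap\pi^{-1}(\Delta)$ is a bundle with connected smooth fibres over a dense open part of $\pi_0^{-1}(\Delta_0)$. By Lemma~\ref{le:geom}(i) its closure $\Sigma'$ is irreducible.

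By openness of versality, $C\ra B$ ramifies along two kinds of divisor. At their general points $C$ is a double cover $w^2=t$, where $t$ is a coordinate on $B$. The first kind corresponds to $A_2$ critical points on smooth fibres, and there $F|_C=c+w^3$ with $c\in\oo_B$. The second is $\Sigma$, where $\Delta=\{t=0\}$ and $F|_C=c+w$. On the corresponding rank two summand of $\Theta$ we have $\Phi_u=u(c)+q(u)w$, with $q=\frac32dt$ and $q=dt/2t$ respectively.

\emph{The first difference.} Suppose that $D'-D=z^ka+\cdots$ and $\delta'-\delta=z^kr+\cdots$ with $k\geq0$. The terms in $z^{k-1}$ of the integrability conditions give
\begin{equation}\label{eq:comm}
[\Phi_u,a(v)]=[\Phi_v,a(u)],\qquad[\Phi_u,r+a(E)]=0.
\end{equation}
So $r+a(E)$ is multiplication by an element of $\oo_C$. The diagonal entries of $a$ and $r$ in the frame $\partial_i$ define a meromorphic $1$-form $\hat a$ and a meromorphic function $\hat r$ on $C$.

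By (\ref{eq:comm}), for $i\neq j$ the entry $a_{ij}$ is a multiple of $du_i-du_j$, and $r_{ij}=-a_{ij}(E)$. The same holds for $A_0$ and $R_0$ in this frame, by the terms in $z^{-1}$. Hence all commutators cancel from the diagonal entries of the terms in $z^k$, which become
\begin{equation}\label{eq:closed}
d\hat a=0,\qquad d\hat r=k\hat a.
\end{equation}

\emph{Poles.} Where $C\ra B$ is unramified, $\hat a$ is a section of $\pi^*\Omega^1_B(\log\Delta)$. At a general ramification point, compress $a$ to the rank two summand. Let $a_0$ be its value on a field which acts there as $w$. By (\ref{eq:comm}), $a(u)-q(u)a_0$ commutes with $w$, so it is multiplication by a holomorphic function on $C$. Moreover $\hat a_0=\frac12\tr a_0+\gamma/w$, where $\gamma=\frac12\tr(wa_0)\in\oo_B$. Thus
\[
\hat a\equiv\gamma\,q/w\pmod{\pi^*\Omega^1_B(\log\Delta)}.
\]
In the $A_2$ case $q/w=3\,dw$ and $E(w)=w/3$, so $\hat a$ and $\hat a(E)$ are holomorphic. Along $\Sigma$ we have $q/w=dw/w^2$ and $E(w)=w$. As $\hat a$ is closed, $\gamma$ is constant on $\Sigma$. Since $\hat r+\hat a(E)\in\oo_C$, the only possible pole of $\hat r$ is along $\Sigma$, with polar part $-\gamma/w$.

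We claim that this constant is zero. Consider a point of $\Sigma$ where $p\neq0$ and the Hessian of $\tilde g$ is invertible, and let $Q$ be the inverse quadratic form. Near this point $d_x\tilde g=\nu p$ on $C$, where $\nu$ is an equation of $\Sigma$. So $\nu\hat r$ is holomorphic. Solving $d_x\tilde g=\nu p$ to first order gives $w=\nu Q(p)+O(\nu^2)$ wherever $Q(p)\neq0$. Hence $\nu\hat r=-\gamma/Q(p)$ on $\Sigma$. The coordinates $p$ are free on $\Sigma$, so we may choose the point with $Q(p)=0$. This proves the claim.

We conclude that $\hat r\in\oo_C$, and that $\hat a$ has at most logarithmic poles along $\Sigma\cup\Sigma'$.

\emph{Removing the difference.} Let $k\geq1$. Conjugation by $1+z^k\psi$, with $\psi\in\oo_C$, changes $(\hat a,\hat r)$ by $(d\psi,k\psi)$. By (\ref{eq:closed}) we can make both vanish.

Let $k=0$. Adding a multiple of $dh/h$ removes the residue of $\hat a$ along $\Sigma'$. The residue along $\Sigma$ then vanishes too, because $\Sigma$ has non-zero cohomology class. Thus $\hat a=d\psi$ with $\psi\in\oo_C$, and conjugation by $e^{\pm\psi}$ removes it. The function $\hat r$ is constant, and is removed by shifting $\delta$.

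In either case $\hat a=0$ and $\hat r=0$. Modulo $\epsilon^2$, the operators $\Phi_u+\epsilon a(u)$ commute, and generically they are diagonalisable with the same eigenvalues as the $\Phi_u$. So they satisfy all the polynomial relations of the $\Phi_u$. Therefore the rule
\[
T\bigl(\Pi(\Phi)e\bigr)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Pi(\Phi+\epsilon a)e\qquad(\Pi\in\operatorname{Sym}\Theta)
\]
defines an endomorphism $T$ of $\Theta$, and $a=[T,\Phi]$. Conjugation by $1+z^{k+1}T$ now makes $a=0$ without changing $\hat r$. Then $r\in\oo_C$ and $\hat r=0$, so $r=0$. The product of the conjugations for $k=0,1,\dots$ converges $z$-adically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By (\ref{eq:div}) and successive approximation, $\omega[[z]]/(zd+dF\wedge)\Omega^{n-1}[[z]]$ is a free $\oo_B[[z]]$-module whose reduction modulo $z$ is $\oo_C$. With $D_u=\Lie_{\tilde u}+z^{-1}\tilde u(F)$ and $\delta=z\partial_z-z^{-1}F$ it gives a formal pair. Put $g=x^{10}+\sum y_j^3$ and $c_j=j-1$. The fibre of this pair at $b=0$ is
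\[
M=\oo_X[[z]]\big/\bigl\langle z\,\xi(\psi)+\xi(f)\psi\bigr\rangle,
\]
where $\psi\in\oo_X[[z]]$ and $\xi$ runs over the fields $(\partial_ig)\partial_j-(\partial_jg)\partial_i$ on $\cc^{n+1}$. In particular $M/zM=\oo_X/(xy_j^2,\ y_i^2y_j^2:i\neq j)$, which shows that the singularity is isolated. We compute enough of $(M,\delta)$ to see that it cannot come from a homogeneous flat structure.

\emph{Exponents.} Let $M'$ be the kernel of $M\ra(\oo_X/J)[[z]]$, where $J=(x^9,y_1^2,\dots,y_n^2)$. The function $f$ is nilpotent on $\oo_X/J$, so after inverting $z$ the quotient is a trivial connection.

Everything splits according to the characters $\chi$ of the diagonal group $\zz/2\times(\zz/3)^n$. The space $M'/zM'$ is spanned by the monomials $x^9y^b$, $y_j^2y^b$ (with $b_j=0$) and $y_j^3y^b$, where now $b$ ranges over $\{0,1\}^n$. Call $\chi$ \emph{principal} if it is the character of some $y^b$. For the other characters, $M'_\chi$ has rank at most one. It is then stable under $\delta$, since $f$ is nilpotent modulo $z$.

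Let $\chi$ be the character of $y^b$, and put $t=x^2$, $t_j=y_j^3$. Then $M_\chi/zM_\chi\simeq\cc[t,t_j]/(tt_j,\ t_it_j\ (i\neq j),\ t^5+\sum t_j)$ has dimension $n+5$, and $M'_\chi$ has basis $t_1y^b,\dots,t_ny^b$. Write a monomial of character $\chi$ as
\[
\psi=x^{2\gamma-1}\prod y_j^{3\beta_j-1},\qquad\text{so that}\quad\gamma\in\tfrac12+\zz,\quad\beta_j\notin\zz.
\]
The relations attached to $y_iy_j\psi$ and $xy_j\psi$ are
\begin{equation}\label{eq:rel}
\begin{aligned}
(c_i-c_j)t_it_j\psi&=-z(\beta_it_j-\beta_jt_i)\psi,\\
(t-5c_jt^5)t_j\psi&=-z(\gamma t_j-5\beta_jt^5)\psi.
\end{aligned}
\end{equation}
Together with $t^5=-\sum t_j$, they generate all relations in $M_\chi$. Iterating the second gives $t^kt_jy^b\in z^kM'$.

Now take $\psi=y^b$, so that $\gamma=\frac12$ and $\beta_j\in\{\frac13,\frac23\}$, and put $\sigma=\sum\beta_j$. Using $ft_j=tt_j-c_jt^5t_j+\sum_{i\neq j}(c_i-c_j)t_it_j$, we find
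\[
\delta(t_jy^b)\equiv(\tfrac12+\sigma)\,t_jy^b+4\beta_j\sum_it_iy^b\pmod{zM'}.
\]
So $M'_\chi$ is stable under $\delta$. Its residue is semisimple, with eigenvalues $\frac12+\sigma$ ($n-1$ times) and $\frac12+5\sigma$ (once). In particular $M[1/z]$ is regular.

Let $N$ be the $\cc((z))$-linear operator on $M[1/z]$ which is the nilpotent part of $\delta$ on the generalised eigenspaces with eigenvalue in $\frac12+\zz$, and zero on the others. By the above it vanishes on $M_\chi$ unless $\chi$ is principal and $\sigma\in\zz$.

\emph{An index.} For lattices $\Lambda_1,\Lambda_2$ in the same $\cc((z))$-vector space, put $[\Lambda_1:\Lambda_2]=\dim\Lambda_1/\Lambda-\dim\Lambda_2/\Lambda$, where $\Lambda=\Lambda_1\cap\Lambda_2$. We claim that if $N\neq0$ on $M_\chi$, then
\begin{equation}\label{eq:index}
\bigl[NM_\chi:M_\chi\cap NM_\chi[1/z]\bigr]\leq5-4\sigma .
\end{equation}
The generalised eigenspace for $\frac12+\sigma$ has dimension $n$. Its intersection with $M'_\chi$ is a hyperplane, which $N$ kills because the residue is semisimple. So the image of $N$ is spanned by an eigenvector $v\in M'_\chi$ with eigenvalue $\frac12+\sigma$, and $NM'_\chi=z^{4\sigma}\cc[[z]]v$. For a monomial $\psi$ we have $(z\delta)^5\psi=-f^5\psi\in M'$. The operator $z\delta$ commutes with $N$ and raises the order in $\cc((z))v$ by exactly one. Hence $NM_\chi\subset z^{4\sigma-5}\cc[[z]]v$, which proves (\ref{eq:index}).

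\emph{Logarithms occur.} We show that $N\neq0$ on $M_\chi$ when $\chi$ is principal and $\sigma\in\zz$, by writing down a solution of Mellin--Barnes type. Put $\hbar=-z$, $|\beta|=\sum\beta_j$ and
\[
I_\beta(r)=\int_0^\infty\lambda^r\prod_j(c_j+\lambda)^{-\beta_j}\,d\lambda .
\]
The integral converges for $\beta_1-1<\operatorname{Re}r<|\beta|-1$ and extends meromorphically. Its integer poles are simple, and the first one is at $r=|\beta|-1$. For a monomial $\psi$ as above and $k=0,1$, define
\[
T_{\lambda^k\psi}(r)=\Gamma(-r)\,\Gamma(\gamma+5r)\prod_j\Gamma(\beta_j)\;I_\beta(r+k)\;\hbar^{\gamma+|\beta|-1+4r},\qquad
\ell(\lambda^k\psi)=\sum_{i\in\zz}\Res_{r=i}T_{\lambda^k\psi}.
\]
The values of $\ell$ lie in $\hbar^{1/2}\cc((\hbar))[\log\hbar]$, and their order tends to infinity with $\deg\psi$. The functional equation of $\Gamma$ and integration by parts give
\begin{gather*}
T_{(c_j+\lambda)t_j\psi}=\hbar\beta_jT_\psi,\qquad T_{t\psi}=\hbar(\gamma+5r)T_\psi,\qquad T_{\lambda t^5\psi}(r-1)=-\hbar r\,T_\psi(r),\\
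\sum_jT_{t_j\psi}(r)=-T_{t^5\psi}(r-1),\qquad\sum_jT_{\lambda t_j\psi}=\hbar(r+1)T_\psi .
\end{gather*}
Hence $\ell$ kills $(z\beta_j+(c_j+\lambda)t_j)\psi$, $(z\gamma+t+5\lambda t^5)\psi$ and $g\psi$, and satisfies $\ell(f\psi)=\hbar^2\partial_\hbar\ell(\psi)$. Eliminating $\lambda$ shows that it respects (\ref{eq:rel}). So $\ell$ defines a $\cc[[z]]$-linear map on $M_\chi$ with $\ell\circ\delta=z\partial_z\circ\ell$. The double pole of $T_{y^b}$ at $r=\sigma-1$ puts a logarithm in $\ell(y^b)$. If $N$ vanished, $M_\chi[1/z]$ would have a basis of eigenvectors of $\delta$, and no logarithm could occur.

\emph{Conclusion.} The number $3\sigma$ takes every integer value from $n$ to $2n$. As $n\geq3$, some principal character has an integer $\sigma\geq2$, and at most one has $\sigma=1$. Summing (\ref{eq:index}), we get $[\Lambda_1:\Lambda_2]\leq1-3<0$ for
\[
\Lambda_1=NM,\qquad\Lambda_2=M\cap NM[1/z].
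\]

Suppose that $\nabla$ is a homogeneous flat structure. Then $D=\nabla+z^{-1}\Phi$ and
\[
\delta=z\partial_z+\Lie_E-D_E=z\partial_z-z^{-1}\Phi_E-\nabla E
\]
form a formal pair. By Proposition~\ref{prop:rigid}, $M=U[[z]]$ for a vector space $U$ with $\delta U\subset U+z^{-1}U$. The connection $U[z,z^{-1}]$ is regular at $0$ and at $\infty$, so $\delta$ acts locally finitely on it. Therefore the $\delta$-stable complement $M_-=z^{-1}U[z^{-1}]$ of $M$ is also stable under $N$.

It follows that $\Lambda_1+NM_-=NM[1/z]$ and $\Lambda_2\cap NM_-=0$. With $\Lambda=\Lambda_1\cap\Lambda_2$, the space $\Lambda_1/\Lambda$ maps onto $NM[1/z]/(\Lambda+NM_-)$, while $\Lambda_2/\Lambda$ maps injectively into it. So $[\Lambda_1:\Lambda_2]\geq0$, a contradiction.
\end{proof}

\begin{rem}
A resonance of this kind is the classical obstruction to Birkhoff's normal form \cite{Gan59}. For a function on a smooth germ it is ruled out by Hodge theory \cite{MSai89}.
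\end{rem}

\section{Functions on space curves}\label{sec:curves}

Let $X$ be a space curve which is not a complete intersection. By \cite{Sch77}, $\gx_0$ is defined by the maximal minors of a $(k+1)\times k$ matrix vanishing at the origin, with $k\geq2$. Versality, applied to perturbations by constant matrices, shows that this matrix defines a submersion from $\cc^3\times B_0$ to the space of matrices. So $\dim B_0\geq3$, and $\gx_0$ is the product of a smooth germ and the cone of non-injective maps $\cc^k\ra\cc^{k+1}$.

Taking the kernel, we see that the smooth part of this cone is a vector bundle over $\pp^{k-1}$ with a subset of codimension $3$ removed. Its canonical bundle is the pull-back of $\oo(-k)\otimes\oo(k+1)$. Hence, for every neighbourhood $W$ of $0$ in $\gx_0$,
\begin{equation}\label{eq:c1}
c_1(\omega_{\gx_0/B_0})\neq0\quad\text{in }H^2(W_{\rm reg},\cc).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
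Let $\nabla$ be a flat structure on $B\setminus\Delta$. The part $C^\circ$ of $C$ over $B\setminus\Delta$ is smooth. The ramification divisor $R$ of $C^\circ\ra B$ is the reduced zero locus of the Hessian of $F$, which is a section of $\omega_{\gx/B}^{\otimes2}$.

Let $\Gamma$ be the matrix of $\nabla$ in the frame $\partial_i$. Its diagonal entries $du_i(\nabla\partial_i)$ define a holomorphic $1$-form $\theta$ on $C^\circ\setminus R$. Flatness of $\nabla+\tau\Phi$ gives $\Gamma_{ij}\wedge(du_i-du_j)=0$. So $d\Gamma_{ii}=-\sum_j\Gamma_{ij}\wedge\Gamma_{ji}=0$, and $\theta$ is closed.

At a general point of $R$ two critical values are $c\pm w^3$, where $c$ and $t=w^2$ complete the other critical values to coordinates on $B$. The idempotent is $\frac12\partial_c+\frac1{3w}\partial_t$, so
\[
\theta=-\frac{dw}{2w}+\frac{dc(\nabla\partial_t)}{3w}+\text{holomorphic terms}.
\]
The numerator of the middle term is a holomorphic form on $B$. As $\theta$ is closed, its pull-back to $\{t=0\}$ vanishes, so the middle term is holomorphic on $C^\circ$. Thus $\theta$ is a closed logarithmic form with residue $-\frac12$ along $R$. It follows that $2c_1(\omega_{\gx/B})=[R]=0$ in $H^2(C^\circ,\cc)$.

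In the coordinates of Lemma~\ref{le:geom}(ii), the zero section of $\gx\ra\gx_0$ maps $W^\circ=W\setminus\pi_0^{-1}(\Delta_0)$ into $C^\circ$ when $W$ is small. Hence $c_1(\omega_{\gx_0/B_0})$ vanishes on $W^\circ$. On $W_{\rm reg}$ it is therefore a combination of the classes of the components of $\pi_0^{-1}(\Delta_0)$. By Lemma~\ref{le:geom}(i), near the origin each component is the zero set of a single function, so its class is zero. This contradicts (\ref{eq:c1}).
\end{proof}

\begin{rem}
The condition on $c_1$ is the one that governs quantisation of line bundles on a Lagrangian subvariety \cite{BGKP16}. We do not determine which functions on the remaining non-complete intersection space curves, those with $X$ reducible or $f\notin\mx^2$, have a flat structure.
\end{rem}

\section{Flat metrics}

Here $X$ is an ICIS or a space curve. Let $\mathcal A=\Theta/\mx_B\Theta$, a local algebra with maximal ideal $\mathfrak n$. Let $\mathfrak g$ be the kernel of $\mathcal A\ra T_0B$. By (G2) it is an ideal. Liftable fields map to zero under the surjection $T_0B\ra T^1_X$, so $\dim\mathfrak g\geq\dim T^1_X$.

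\begin{lem}\label{le:closed}
If $X$ is singular, the value at the origin of any closed logarithmic $1$-form vanishes on $\mathfrak n\star\mathfrak g$.
\end{lem}
\begin{proof}
Let $\xi\in\Theta$ vanish at $0$. A lift $\tilde\xi$ restricts to a vector field $\vartheta$ on $X$. Let $I$ be the ideal of $X$ in its ambient space. The Kodaira--Spencer class of a constant field $w$ on $B$ is represented by $\kappa_w\in\operatorname{Hom}(I,\oo_X)$, where $\kappa_w(g)=w(\tilde g)|_X$ and $\tilde g$ is an equation of $\gx$ lifting $g$. Applying $w$ to the equation $\tilde\xi(\tilde g)$, we see that the linear part of $\xi$ acts on the quotient $T^1_X$ of $T_0B$, up to sign, as
\[
\Lie_\vartheta\kappa=\vartheta\circ\kappa-\kappa\circ\vartheta .
\]

Let $a\in\mx_\gx$, and let $\xi'\in\Theta$ correspond to $a\tilde\xi(F)$. By (G2) it vanishes at $0$. By (G3) it has a lift which restricts to $a\vartheta$ on $X$. The formula gives $\Lie_{a\vartheta}=a\Lie_\vartheta$. As $X$ is singular, $\vartheta(\mx)\subset\mx$. So $\Lie_\vartheta$ preserves each $\mx^jT^1_X$, and $\Lie_{a\vartheta}$ is nilpotent.

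Let $h_i\in\oo_{B_0}$ be the equations of the components of $\Delta$. The initial form of $h_i$ is a polynomial on $T^1_X$. It is an eigenvector of the linear part of $\xi'$, with eigenvalue $(\xi'(h_i)/h_i)(0)$. By nilpotency this number is zero. Finally, a closed logarithmic form has constant residues, so it is a linear combination of the $dh_i/h_i$ plus a holomorphic form. Each of these terms vanishes on $\xi'$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Suppose that $X$ is singular and that there is a Frobenius structure. As $\nabla e=0$, the logarithmic form $\langle e,\cdot\rangle$ is closed. By Lemma~\ref{le:closed} it vanishes on the ideal $\mathfrak n\star\mathfrak g$, which is therefore zero by non-degeneracy. So $\mathfrak g$ lies in the socle of $\mathcal A$. The pairing makes $\mathcal A$ Gorenstein, so the socle has dimension one, and $\dim T^1_X\leq1$. By the beginning of Section~\ref{sec:curves}, $X$ is a complete intersection. It is thus an ordinary double point $\{g=0\}\subset\cc^{n+1}$.

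The algebra $\mathcal A$ is the quotient of $\oo_{\cc^{n+1}}$ by $g$ and the maximal minors of the $2\times(n+1)$ Jacobian matrix of $(f,g)$. If $f\in\mx^2$, this matrix vanishes at the origin, so the Eagon--Northcott resolution \cite{EN62} of its minors is minimal. The socle of $\mathcal A$ then has dimension $n$. Hence $n=1$ or $f\notin\mx^2$.

Conversely, for smooth $X$ the structure exists by \cite{KSai83} and \cite{MSai89}. On a node, $f$ is equivalent to $x^p+y^q$ on $xy=0$. The residue pairing of $dx/x$ is non-degenerate on $\Theta$ by \cite[Theorem 1.2]{dG06}, and off $\Delta$ it is the metric of one of Dubrovin's Hurwitz Frobenius manifolds \cite{Dub96}. Its Levi-Civita connection is logarithmic by Koszul's formula.

In the remaining case take $f=x_0$ as a coordinate. The Hessian of $g$ on $\{x_0=0\}$ has rank at least $n-1$. By the Morse lemma with parameters we may write $g=g'(x_0,x_1)+x_2^2+\dots+x_n^2$, where $g'$ defines a node. Adding these squares changes none of $B$, $\Delta$, $C$ and $F|_C$. So the $F$-manifold is that of a function on a node.
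\end{proof}

\end{document}
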